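\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{synth}{Synthesis Theorem}
\newtheorem*{watson}{Watson's Lemma}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ev}{\mathrm{B\acute{E}V}}
\newcommand{\parab}{\mathrm{Parab}_1}

\begin{document}

\title{Spherical normal forms for parabolic germs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Teyssier's Synthesis Theorem, according to which
every Birkhoff--\'Ecalle--Voronin modulus is realized by a unique parabolic
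germ in spherical normal form. One estimate for a Cauchy integral yields both
the Fatou coordinates and their Gevrey expansion. The germ is then recovered
by Rouch\'e's theorem. No sectorial normalization, study of orbit spaces or
Ramis--Sibuya theorem is needed, and the bound on the parameter is explicit.
\end{abstract}

\maketitle

\section{Introduction}

Within a formal class, parabolic germs of the complex line are classified by
their horn maps. This goes back to G.~\textsc{Birkhoff}~\cite{Birk}.
J.~\textsc{\'Ecalle}~\cite{Ecal} and S.~\textsc{Voronin}~\cite{Voro} found it
again and showed that all horn maps occur. More recently
L.~\textsc{Teyssier}~\cite{Tey} singled out one realization, the
\emph{spherical normal form}, by asking that its Fatou coordinates stay within
distance $1$ of those of a rational model on two infinite sectors. We give here
a simpler proof of its existence and uniqueness.

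\subsection{Horn maps and inverse problem}

For $\mu\in\cc$ and $\lambda>0$ the \textbf{formal model} is
\[
X_0:=\frac{1-z^2}{1+z^2}\times\frac{\lambda z^2}{1+\mu\lambda z-z^2}\,
\frac{\partial}{\partial z}.
\]
Its Lie derivative satisfies $X_0\cdot t=1$, where
\[
t:=-\tau-\mu\log\tau,\qquad \tau(z):=\frac{1-z^2}{\lambda z}.
\]
We work on the sectors
\[
V^\pm:=\Bigl\{z\neq0:\ |\arg(\pm z)|<\frac{5\pi}{8}\Bigr\},\qquad
W^\pm:=\Bigl\{z\neq0:\ |\arg(\pm z)|<\frac{9\pi}{16}\Bigr\}.
\]
Write $V^0$ and $V^\infty$ for the upper and lower components of
$V^\cap:=V^+\cap V^-$, and $W^0$, $W^\infty$ for those of $W^+\cap W^-$. Let
$t^+$ be the branch of $t$ on $V^+\setminus[1,+\infty)$ with
$-\pi<\arg\tau<\pi$, and $t^-$ the branch on $V^-\setminus(-\infty,-1]$ with
$0<\arg\tau<2\pi$. Then
\begin{equation}\label{eq:branches}
t^-=t^+-2\ii\pi\mu\ \text{ on }V^0,\qquad t^-=t^+\ \text{ on }V^\infty .
\end{equation}

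Let $\parab$ be the set of holomorphic germs $z+az^2+\cdots$ with $a\neq0$. A
germ $\Delta(z)=z+\lambda z^2+\lambda^2(1-\mu)z^3+\cdots$ has
\textbf{normalized Fatou coordinates} $T^\pm$, holomorphic on $W^\pm$ near $0$
and characterized by
\[
T^\pm\circ\Delta=T^\pm+1,\qquad \lim_{z\to0}\,(T^\pm-t^\pm)=0 .
\]
(The difference of two such functions is constant along orbits and tends to $0$,
so it vanishes on an attracting or a repelling petal, hence everywhere.) The
\textbf{modulus} $\ev(\Delta)$ is the pair of horn maps $(\psi^0,\psi^\infty)$,
germs of diffeomorphisms at $0$ and at $\infty$, defined by
\begin{equation}\label{eq:horn}
\exp(2\ii\pi T^-)=\psi^\sharp\bigl(\exp(2\ii\pi T^+)\bigr)
\quad\text{on }W^\sharp\text{ near }0,\qquad\sharp\in\{0,\infty\}.
\end{equation}
See for instance~\cite[Section~2]{DS} for this classical material; our
conventions are those of~\cite{Tey}.

\begin{problem}
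Given germs of diffeomorphisms $\psi^0$ at $0$ and $\psi^\infty$ at $\infty$,
the second one tangent to the identity, find a preferred $\Delta$ with modulus
$\psi=(\psi^0,\psi^\infty)$.
\end{problem}

\subsection{Statement of the main result}

Fix such a pair $\psi$ and any $\mu$ with $(\psi^0)'(0)=\exp(4\pi^2\mu)$. There
are holomorphic germs $\varphi^0,\varphi^\infty$ at $0$, vanishing there, such
that
\[
\psi^0(h)=h\exp\bigl(4\pi^2\mu+\varphi^0(h)\bigr),\qquad
\psi^\infty(h)=h\exp\varphi^\infty(1/h).
\]
Choose $r>0$ so small that
\begin{equation}\label{eq:r}
\varphi^0,\varphi^\infty\text{ are holomorphic on }\{|h|<r\},
\text{ with derivatives bounded by }\frac1{8r}.
\end{equation}
With $b:=|\Im\mu|$ and $0\ln0:=0$, put
\begin{equation}\label{eq:lambda}
m:=\exp\Bigl(2\pi^2|\Re\mu|+2\pi b\ln\frac{4b}{\ee}\Bigr),\qquad
\frac1{\lambda(\psi)}:=\max\Bigl\{1,\ \ln\frac mr\Bigr\}.
\end{equation}

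A series $F=\sum_{n>0}F_nz^n$ is \textbf{$1$-summable} with $1$-sum $(f^+,f^-)$
when $f^\pm$ is holomorphic on $V^\pm$ and each bounded sector
$\{|\arg(\pm z)|\le\alpha<\frac{5\pi}8,\ 0<|z|\le R\}$ admits constants $C,A$
for which
\begin{equation}\label{eq:gevrey}
\Bigl|f^\pm(z)-\sum_{0<n<N}F_nz^n\Bigr|\le CA^NN!\,|z|^N
\qquad\text{for all }N\ge0 .
\end{equation}

\begin{synth}[Teyssier]
For every $0<\lambda\le\lambda(\psi)$, exactly one series $F\in z\cc[[z]]$ has
the following three properties.
\begin{enumerate}
\item The formal vector field $X_F:=\frac{1}{1+X_0\cdot F}X_0$ has a convergent
time-$1$ map $\Delta$.
\item $\Delta\in\parab$ and $\ev(\Delta)=(\psi^0,\psi^\infty)$.
\item $F$ is $1$-summable, with a $1$-sum satisfying $|f^\pm|\le1$ on the whole
of $V^\pm$.
\end{enumerate}
\end{synth}

\begin{rem}\label{rem:strength}
~
\begin{enumerate}
\item The proof gives more. One has $|f^\pm|\le2\ee^{-1/\lambda}$ and
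$|f^--f^+|\le\ee^{-1/|z|}$, and~\eqref{eq:gevrey} holds on all of $V^\pm$ with
$C=A=1$. Uniqueness persists when the bound $1$ in~(3) is relaxed to
$1/\lambda$.
\item The equality in~(2) is between pairs, computed in the normalized
coordinates as in~\cite[Section~3.3]{Tey}. The conjugacy class of $\Delta$
only determines the pair up to a rescaling $h\mapsto ch$, but uniqueness would
be false if~(2) were read up to rescaling. Indeed the pairs
$c^{-1}\psi(c\,\cdot)$ with $|c|=1$ all satisfy~\eqref{eq:r} with the same $r$.
Unless $\psi$ is linear there are infinitely many of them, and each has its own
series $F$.
\item Section~\ref{sec:bounds} shows that~\eqref{eq:lambda} covers the explicit
range of $\lambda$ proposed in~\cite{Tey}, after a sign is corrected there for
$\Im\mu<0$.
\end{enumerate}
\end{rem}

\subsection{Link with earlier syntheses}

The large parameter $1/\lambda$ corresponds to the twist in the canonical
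synthesis of J.~\textsc{\'Ecalle}~\cite{EcalReal}, of which
F.~\textsc{Fauvet}~\cite{Fau} gives an account. Realizing a modulus by
iterating a Cauchy--Heine transform is the method of R.~\textsc{Sch\"afke} and
L.~\textsc{Teyssier}~\cite{ST}, taken up in~\cite{Tey,TeySaddle}.
D.~\textsc{Gaiotto}, G.~\textsc{Moore} and A.~\textsc{Neitzke}~\cite{GMN} treat
a similar nonlinear jump problem by iteration. That the unit translation passes
through a periodic gluing is the principle of the classical
realizations~\cite{Voro,Mal}.

The model, the Cousin problem~$(\star)$ below and the idea of solving it by
contraction all come from~\cite{Tey}, which contains the only earlier proof of
the theorem known to us. We simplify both halves of that proof.
\begin{itemize}
\item In~\cite[Sections~2 and~3]{Tey} the passage between $(\star)$ and the germ
uses the dynamics of $X_0$, a sectorial normalization by variable-time flows,
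the orbit spaces and their first integrals, and a Baire argument. Here the germ
is the root of one scalar equation, and no sectorial vector field appears.
\item In~\cite[Section~4]{Tey} the iteration acts on pairs with flat difference
that vanish at $0$ and $\infty$. It uses a ramified kernel and the symmetry
$z\mapsto-1/z$, and summability comes from the Ramis--Sibuya theorem. Here it
acts on one bounded function, through the ordinary Cauchy kernel on a rotating
line. The single inequality~\eqref{eq:CH} gives the invariant ball, the
contraction and the summability.
\end{itemize}
The behavior of $f^\pm$ at $\infty$ is not part of the Synthesis Theorem. We
neither use nor reprove what~\cite{Tey} says about it, or about the global
continuation of $\Delta$.

\subsection{Structure of the article and summary of the proof}

\begin{enumerate}
\item In Section~\ref{sec:reduction} we show that, for a $1$-summable $F$,
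properties~(1) and~(2) amount to an equation~$(\star)$ for the jump $f^--f^+$.
\item In Section~\ref{sec:synthesis} we solve~$(\star)$ uniquely by Banach's
theorem, which ends the proof.
\item In Section~\ref{sec:bounds} we compare our bound with that of~\cite{Tey}.
\end{enumerate}
Beyond elementary analysis, the proof relies on one classical fact (see
\emph{e.g.}~\cite{LR}).

\begin{watson}
Let $E$ be holomorphic on a bounded sector with vertex $0$ and opening greater
than $\pi$. If there are constants $C,A$ such that $|E(z)|\le CA^NN!\,|z|^N$
on that sector for all $N\ge0$, then $E=0$.
\end{watson}

\subsection{Notations}
\begin{itemize}
\item The symbol $\sharp$ ranges over $\{0,\infty\}$. ``Near $0$'' means within
a small enough disc centered at $0$.
\item The data enter through the $1$-periodic functions
\[
g^0(w):=\frac{\varphi^0(\ee^{2\ii\pi w})}{2\ii\pi},\qquad
g^\infty(w):=\frac{\varphi^\infty(\ee^{-2\ii\pi w})}{2\ii\pi},
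\]
defined where the exponential has modulus less than $r$.
\end{itemize}

\section{Reduction}\label{sec:reduction}

In this section $\lambda>0$ is arbitrary and $F\in z\cc[[z]]$ is $1$-summable
with $1$-sum $(f^+,f^-)$. We put $T^\pm:=t^\pm+f^\pm$ and call $\Delta$ the
formal time-$1$ map of $X_F$. Since $X_F=X_0+O(z^4)\frac{\partial}{\partial z}$,
we have $\Delta(z)=z+\lambda z^2+\lambda^2(1-\mu)z^3+\cdots$.

\begin{prop}\label{prop:reduction}
The series $F$ has properties \textup{(1)} and \textup{(2)} if, and only if,
\begin{equation}
f^--f^+=g^\sharp(t^++f^+)\tag{$\star$}
\end{equation}
on $W^\sharp$ near $0$, for both values of $\sharp$.
\end{prop}

As $z\to0$, the imaginary part of $t^+(z)\sim-1/(\lambda z)$ tends to $+\infty$
in $W^0$ and to $-\infty$ in $W^\infty$. So the right-hand side of $(\star)$ is
defined near $0$ and tends to $0$.

\subsection{Abel's equation}

\begin{lem}\label{lem:abel}
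Let $D(z)=z+O(z^2)$ be a convergent series. Then $D=\Delta$ if, and only if,
$T^\pm\circ D=T^\pm+1$ on $W^\pm$ near $0$.
\end{lem}

\begin{proof}
For any formal $D=z+O(z^2)$, the expression $(t+F)\circ D-(t+F)-1$ makes sense
as the power series
\[
\widehat E(D):=\tau-\tau\circ D-\mu\log\frac{\tau\circ D}{\tau}+F\circ D-F-1 .
\]
Integrating $X_F\cdot(t+F)=1$ along the formal flow gives
$\widehat E(\Delta)=0$. If $D-\Delta=cz^n+\cdots$ with $c\neq0$, then
$\widehat E(D)-\widehat E(\Delta)=\frac c\lambda z^{n-2}+\cdots$, the leading
term coming from $\tau\circ\Delta-\tau\circ D$. Hence $D=\Delta$ exactly when
$\widehat E(D)=0$.

Now let $D$ converge. Put $P_N:=\sum_{0<n<N}F_nz^n$ and $R_N^\pm:=f^\pm-P_N$,
and define $E_N$ like $\widehat E(D)$ but with $P_N$ in place of $F$. The
functions $E_N$ are holomorphic on a common disc $|z|<\delta$, with Taylor
series $\widehat E(D)+O(z^N)$. Take $\delta$ so small that $|D(z)|\le2|z|$ and
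$|\arg(D(z)/z)|\le\frac\pi{32}$ on this disc. For $z\in W^\pm$ with
$|z|<\delta$ we then have, by~\eqref{eq:gevrey},
\[
\bigl|(T^\pm\circ D-T^\pm-1)-E_N\bigr|
=\bigl|R_N^\pm\circ D-R_N^\pm\bigr|\le2C(2A)^NN!\,|z|^N .
\]

If $T^\pm\circ D=T^\pm+1$, then $E_N=O(z^N)$ for every $N$, so
$\widehat E(D)=0$.

Conversely, if $\widehat E(D)=0$ then $E_N=O(z^N)$. Since~\eqref{eq:gevrey}
implies $|F_n|\le CA^nn!$, we also have $|E_N|\le C_1A_1^NN!$ on the disc, for
some constants $C_1,A_1$. Schwarz's lemma improves this to
$|E_N(z)|\le C_1A_1^NN!\,|z/\delta|^N$. As $W^\pm$ has opening $\frac{9\pi}8$,
Watson's Lemma shows that $T^\pm\circ D-T^\pm-1$ vanishes.
\end{proof}

\subsection{Gluing: proof of Proposition~\ref{prop:reduction}}

By~\eqref{eq:branches}, relation~\eqref{eq:horn} for the functions $T^\pm$ says
that the two sides of $(\star)$ differ by an integer. Both sides tend to $0$,
so~\eqref{eq:horn} is equivalent to $(\star)$. Moreover, if $\Delta$ converges
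then it lies in $\parab$, and by Lemma~\ref{lem:abel} its normalized Fatou
coordinates are $T^\pm$. Thus, granted~(1), property~(2) is equivalent to
$(\star)$. It remains to see that $(\star)$ implies~(1).

Because $t'(z)\sim1/(\lambda z^2)$ and $f^\pm\to0$, we have
\[
T^\pm(z+\lambda z^2y)-T^\pm(z)=y+o(1)\qquad\text{as }z\to0\text{ in }W^\pm,
\]
uniformly for $|y|\le2$. By Rouch\'e's theorem, for $z\in W^\pm$ near $0$ the
equation
\[
T^\pm(z+\lambda z^2y)=T^\pm(z)+1
\]
has exactly one root $y^\pm(z)$ with $|y|<2$. This root is simple, hence
holomorphic in $z$, and it tends to $1$ as $z\to0$.

By $(\star)$, the difference $T^--T^+$ is a $1$-periodic function of $T^+$ on
$W^\sharp$ near $0$. If $z\in W^\sharp$ is small and purely imaginary, then
$z+\lambda z^2y^+(z)$ also lies in $W^\sharp$. Therefore $y^+(z)$ solves the
equation for $T^-$ as well, and $y^+(z)=y^-(z)$. By the identity theorem $y^+$
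and $y^-$ glue to a function $y$ on a punctured disc, which extends
holomorphically by $y(0)=1$. Lemma~\ref{lem:abel} shows that the convergent
series $z+\lambda z^2y(z)$ is $\Delta$.\qed

\section{Synthesis}\label{sec:synthesis}

From now on $0<\lambda\le\lambda(\psi)$. We state two lemmas, deduce the
theorem, and prove the lemmas in Section~\ref{sec:proofs}.

\subsection{Size of the jump}

\begin{lem}\label{lem:size}
The function $G(z,w):=g^\sharp(t^+(z)+w)$ is defined and holomorphic for
$z\in V^\sharp$ and $|w|\le1/\lambda$. On that set
\[
\max\bigl\{|G|,\,|\partial_wG|\bigr\}\le\ee^{-1/\lambda}\,\ee^{-|z|-1/|z|}.
\]
\end{lem}

\subsection{Cauchy--Heine transform}

\begin{lem}\label{lem:CH}
Let $u$ be holomorphic on $V^\cap$ with $|u(z)|\le M\ee^{-|z|-1/|z|}$. There is
a unique pair of bounded holomorphic functions $\Lambda^\pm u$ on $V^\pm$ such
that
\[
\Lambda^-u-\Lambda^+u=u\ \text{ on }V^\cap,\qquad
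\lim_{z\to0,\ z>0}\Lambda^+u(z)=0 .
\]
It depends linearly on $u$, and there are complex numbers $F_n$ such that
\begin{equation}\label{eq:CH}
\Bigl|\Lambda^\pm u(z)-\sum_{0<n<N}F_nz^n\Bigr|\le2M\,N!\,|z|^N
\qquad(z\in V^\pm,\ N\ge0).
\end{equation}
\end{lem}

\subsection{The fixed point: proof of the Synthesis Theorem}

Let $\mathcal B$ be the set of holomorphic functions on $V^+$ bounded by
$1/\lambda$. It is complete for the sup norm. For $f\in\mathcal B$ put
\[
u_f(z):=G(z,f(z)),\qquad \CH(f):=\Lambda^+u_f .
\]
Let $\kappa:=2\ee^{-1/\lambda}$, so that $\kappa<1\le1/\lambda$.
Lemma~\ref{lem:size} and the case $N=0$ of~\eqref{eq:CH}, applied to $u_f$ and
to $u_{f_1}-u_{f_2}$, give
\[
\|\CH(f)\|\le\kappa,\qquad
\|\CH(f_1)-\CH(f_2)\|\le\kappa\,\|f_1-f_2\| .
\]
Hence $\CH$ has a unique fixed point $f^+\in\mathcal B$.

\emph{Existence.} Put $f^-:=\Lambda^-u_{f^+}$. By~\eqref{eq:CH}, the pair
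$(f^+,f^-)$ is bounded by $\kappa$ and is the $1$-sum of some $F\in z\cc[[z]]$.
This is~(3). Its jump is $u_{f^+}$, so $(\star)$ holds and
Proposition~\ref{prop:reduction} gives~(1) and~(2).

\emph{Uniqueness.} Let $\widetilde F$ satisfy~(1) and~(2) and have a $1$-sum
$(\tilde f^+,\tilde f^-)$ bounded by $1/\lambda$. By
Proposition~\ref{prop:reduction} we have
$\tilde f^--\tilde f^+=u_{\tilde f^+}$ on each $W^\sharp$ near $0$. Both sides
are holomorphic on the connected set $V^\sharp$, so they agree on $V^\cap$. The
uniqueness in Lemma~\ref{lem:CH} gives $\tilde f^+=\CH(\tilde f^+)$. Hence
$\tilde f^+=f^+$ and $\widetilde F=F$.\qed

\subsection{Proof of the lemmas}\label{sec:proofs}

\subsubsection{Proof of Lemma~\ref{lem:size}}

Put $s:=|z|+1/|z|\ge2$ and $\sigma:=s/\lambda\ge2$. Let $\epsilon:=1$ on $V^0$
and $\epsilon:=-1$ on $V^\infty$. Then
\[
-\epsilon\,\Im\tau=\sigma\,|\sin\arg z|\ge\sigma\cos\frac\pi8
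>\frac{11}{12}\,\sigma,\qquad 1\le|\tau|\le\sigma,\qquad |w|\le\frac\sigma2 .
\]
From $\ln x\le x-1$ we get $b\ln\sigma\le\frac\sigma4+b\ln\frac{4b}\ee$.
Therefore
\[
\epsilon\,\Im(t^++w)\ge\frac{11}{12}\sigma-b\ln\sigma-\pi|\Re\mu|-\frac\sigma2
\ge\frac\sigma6-\frac{\ln m}{2\pi},
\]
and $h:=\exp\bigl(2\ii\pi\epsilon(t^++w)\bigr)$ satisfies
$|h|\le m\ee^{-\sigma}$. Now $m\le r\ee^{1/\lambda}$ by~\eqref{eq:lambda}, and
$\sigma\ge s+\frac2\lambda-2$ because $(s-2)(\frac1\lambda-1)\ge0$. So
\[
|h|\le r\,\ee^{2-s-1/\lambda}<r .
\]
Thus $G=\varphi^\sharp(h)/2\ii\pi$ is defined, and
$\partial_wG=\epsilon h\,(\varphi^\sharp)'(h)$. By~\eqref{eq:r} both have
modulus at most $|h|/8r$. We conclude since $\ee^2<8$.\qed

\subsubsection{Proof of Lemma~\ref{lem:CH}}

The difference of two solutions glues to a bounded holomorphic function on
$\cc^\times$. It is constant by Liouville's theorem, hence zero.

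For $|\theta|<\frac\pi8$ the line $L_\theta:=\ii\ee^{\ii\theta}\rr$, oriented
upwards, lies in $V^\cap\cup\{0\}$. For $z\notin L_\theta$ consider
\[
\frac1{2\ii\pi}\int_{L_\theta}\frac{z}{\xi(\xi-z)}\,u(\xi)\,\dd\xi .
\]
The decay of $u$ at $0$ and $\infty$ allows us to rotate the line. By the
residue theorem, for fixed $z$ the integral depends only on the side of
$L_\theta$ on which $z$ lies, and its value for $z$ on the left minus its value
for $z$ on the right is $u(z)$. The half-planes to the right of the lines
$L_\theta$ cover $V^+$, and those to the left cover $V^-$. This defines
holomorphic functions $\Lambda^+u$ and $\Lambda^-u$, linear in $u$, with the
required jump. It remains to prove~\eqref{eq:CH}, whose cases $N=0$ and $N=1$
give boundedness and the limit at $0$. We take
\[
F_n:=\frac1{2\ii\pi}\int_{L_\theta}\frac{u(\xi)}{\xi^{n+1}}\,\dd\xi ,
\]
which does not depend on $\theta$.

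Suppose first that $\pm\Re z\ge0$. We can compute $\Lambda^\pm u(z)$ on one of
the lines $L_{\pi/9}$, $L_{-\pi/9}$, chosen to make an angle at least
$\frac\pi9$ with $\rr z$. Since $\sin\frac\pi9>\frac13$, on that line
$|\xi-z|\ge\frac13\max\{|\xi|,|z|\}$. It follows that
\[
\Bigl|\frac{z}{\xi(\xi-z)}-\sum_{0<n<N}\frac{z^n}{\xi^{n+1}}\Bigr|
\le\frac{3|z|^N}{|\xi|^{N+1}}\qquad(N\ge0).
\]
Indeed the sum is empty for $N=0$, and for $N\ge1$ the left-hand side equals
$|z/\xi|^N/|\xi-z|$. So the left-hand side of~\eqref{eq:CH} is at most
\[
\frac{3M}{\pi}\,|z|^N\int_0^\infty\ee^{-\rho-1/\rho}\,
\frac{\dd\rho}{\rho^{N+1}}\le M\,N!\,|z|^N .
\]
Here the integral is at most $(N-1)!$ for $N\ge1$ (drop $\ee^{-\rho}$), and at
most $1$ for $N=0$ (use $\ee^{-1/\rho}\le\rho$).

Any other point $z$ of $V^\pm$ lies in $V^\cap$, and the bound just proved
applies to $\Lambda^\mp u(z)$. Passing to $\Lambda^\pm u(z)$ adds at most
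$|u(z)|\le M\ee^{-1/|z|}\le M\,N!\,|z|^N$.\qed

\section{Comparison of the bounds}\label{sec:bounds}

The value proposed in~\cite[Section~1.2]{Tey} has the form
\[
\lambda_*=\min\Bigl\{\ell,\ \frac1{4\sqrt{\mathfrak m_\mu K}}\Bigr\},\qquad
\mathfrak m_\mu=\exp\Bigl(2\pi^2|\Re\mu|
+2\pi b\ln\frac{4b}{\ee\sqrt{2-\sqrt2}}\Bigr).
\]
Here $\ell\le1$ is such that both horn maps converge on the disc of radius
$\mathfrak m_\mu\ee^{2\pi-1/\ell}$ (in the coordinates $h$ and $1/h$), and $K$
is the supremum of $|(\varphi^0)'|$ and $|(\varphi^\infty)'|$ on that disc.

\begin{prop}
One can choose $r$ so that $\lambda(\psi)\ge\lambda_*$.
\end{prop}

\begin{proof}
We may assume $\lambda_*>0$. Then $K$ is finite and the $\varphi^\sharp$ are
holomorphic on the above disc. Its radius exceeds
$r:=\mathfrak m_\mu\ee^{-1/\lambda_*}$, and
$8rK\le\ee^{-1/\lambda_*}/(2\lambda_*^2)\le1$, so~\eqref{eq:r} holds. Finally
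$\lambda_*\le1$, and $m\le\mathfrak m_\mu$ gives
$\ln\frac mr\le1/\lambda_*$.
\end{proof}

\begin{rem}
In~\cite{Tey} the factor $b$ in front of the logarithm in $\mathfrak m_\mu$ is
printed as $\Im\mu$. This changes nothing when $\Im\mu\ge0$, but the absolute
value is needed in general, since $\mathfrak m_\mu$ serves there to bound
$|\exp(-2\ii\pi t^+)|$ on $V^\infty$. For $\mu=-\ii b$, $\lambda=\frac12$ and
$z=-\ii$ that quantity equals $\ee^{-8\pi}4^{2\pi b}$, whereas the printed
constant tends to $0$ as $b\to+\infty$.
\end{rem}

\end{document}
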